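\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\Edge}{\mathsf{Edge}}
\newcommand{\Base}{\mathsf{Base}}

\title{Well-founded initial segments of the P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}
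\keywords{ultrafilter, P-point, Rudin-Keisler order, Tukey reducibility, Ramsey class}
\subjclass[2020]{03E05, 03E50, 05D10, 54D80}

\begin{document}
\begin{abstract}
The well-founded initial segments of the P-points are determined, for both Rudin-Keisler and Tukey reducibility, assuming $\covM=\cc=2^{<\cc}$. This hypothesis follows from Martin's Axiom. For either ordering they are exactly the well-founded orders of size at most $2^{\cc}$ in which every element has at most $\cc$ predecessors and lies above only one minimal element. One family of rapid P-points realizes such an order in both senses. In particular, $\cc^+$ is an initial segment of both orderings. It is also proved that $\covM=\cc$ alone gives a chain of P-points of length $\cc^+$ in both orderings.
\end{abstract}
\maketitle

\section{Introduction}
Blass \cite{blass} asked in 1973 which ordinals embed into the Rudin-Keisler ordering of P-points under Martin's Axiom (MA). Kuzeljevic and Raghavan \cite{long} answered this by embedding $\cc^+$, the largest candidate, into both the Rudin-Keisler and the Tukey ordering. An embedding gives no control over the other P-points below its range, and in \cite{survey} they asked, for each ordering, whether $\cc^+$ can be an initial segment. We consider the following more general question.

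\begin{question}\label{q}
Assuming MA, which well-founded partial orders are initial segments of the P-points under Rudin-Keisler reducibility, and which under Tukey reducibility?
\end{question}

Ultrafilters are on $\omega$ and non-principal. An ultrafilter $\cu$ is a \emph{P-point} if every countable subfamily of $\cu$ has a pseudo-intersection in $\cu$. It is \emph{rapid} if the increasing enumerations of its members form a dominating family.

\begin{definition}
Write $f(\cu)=\{A:f^{-1}A\in\cu\}$. Then $\cv\le_{RK}\cu$ means that $\cv=f(\cu)$ for some $f\in\omega^\omega$. Also, $\cv\le_T\cu$ means that there is a monotone $\phi:\cu\to\cv$ whose range is a base of $\cv$. An \emph{initial segment of the P-points} under either relation is a downward closed subset of the partial order of equivalence classes of P-points.
\end{definition}

Under the Continuum Hypothesis (CH), Blass \cite{blassinit} realized the tree $(2^{\cc})^{<\omega_1}$ as an RK initial segment of all ultrafilters, and Rosen \cite{rosen} realized $\omega_1$ by P-points. Laflamme \cite{laflamme} obtained the reverses of countable successor ordinals as RK initial segments, and Dobrinen and Todorcevic \cite{dt2} obtained them for the Tukey order. Further Tukey initial segments, including all finite Boolean algebras, were found by Dobrinen, Mijares and Trujillo \cite{dmt}. As for embeddings, Raghavan and Shelah \cite{rs} embedded $\mathcal P(\omega)/\mathrm{FIN}$ into both orderings under $\mathrm{MA}(\sigma\text{-centered})$. Raghavan and Verner \cite{rv} showed under CH that RK increasing sequences of rapid P-points of length less than $\cc^+$ are bounded by rapid P-points. Starosolski \cite{star} embedded each ordinal below $\cc^+$ into the RK ordering under $\mathfrak b=\cc$.

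We answer Question \ref{q} completely. Recall that $\covM=\cc$ says that fewer than $\cc$ dense open subsets of a nonempty Polish space have a common point. The hypothesis below follows from $\mathrm{MA}(\sigma\text{-centered})$, and so from CH.

\begin{theorem}\label{main}
Assume $\covM=\cc=2^{<\cc}$. The following are equivalent for a well-founded partial order $Q$.
\begin{enumerate}
\item $Q$ is isomorphic to an initial segment of the P-points under $\le_{RK}$.
\item $Q$ is isomorphic to an initial segment of the P-points under $\le_T$.
\item $|Q|\le2^{\cc}$, and for each $q\in Q$ the set $\{p:p\le q\}$ has size at most $\cc$ and has only one minimal element.
\item There are rapid P-points $\cu_q$ $(q\in Q)$ such that
\[p\le q\iff\cu_p\le_{RK}\cu_q\iff\cu_p\le_T\cu_q,\]
and every P-point $\cv\le_T\cu_q$ is RK equivalent to $\cu_p$ for some $p\le q$.
\end{enumerate}
\end{theorem}

The case $Q=\cc^+$ answers the two questions from \cite{survey}. In general $Q$ need not have joins or meets. Well-foundedness cannot be dropped, since Proposition \ref{counter} gives a countable order satisfying (3) for which (1) fails in ZFC.

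We do not know whether $2^{<\cc}=\cc$ can be removed from Theorem \ref{main}. A separate argument shows that no cardinal arithmetic is needed for the long chain.

\begin{theorem}\label{second}
Assume $\covM=\cc$. Every rooted tree of size at most $2^{\cc}$ and height at most $\cc^+$ is isomorphic to an RK initial segment of the P-points. There is such a segment of type $\cc^+$ which is also strictly increasing under $\le_T$.
\end{theorem}

A nonempty well-founded RK initial segment contains a selective ultrafilter. Hence this hypothesis cannot be replaced by $\mathfrak b=\cc$ or by $\operatorname{cov}(\mathcal N)=\cc$ (see \cite{miller,kunen}). The reductions in \cite{long} are nondecreasing maps, which is not claimed for ours.

To prove Theorem \ref{main} we build an ultrafilter for every well-founded labelled tree, and for some more general objects, all at once. The reductions are not required to commute, and this is what allows orders without joins. The combinatorial input is a Ramsey theorem of Evans, Hubi\v cka and Ne\v set\v ril \cite{ehn}. Structural Ramsey theory was used to build P-points in \cite{bt,dmt}, and the use of Cohen reals to extend filters is familiar from \cite{canjar}.

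\section{Preliminaries}\label{sec:prelim}
The results of Sections \ref{sec:prelim} and \ref{sec:lemmas} are theorems of ZFC. We use the following standard facts. The P-points are closed downwards under $\le_{RK}$. An ultrafilter $\cu$ is a P-point iff every function is constant or finite-to-one on a member of $\cu$. We have $f(\cu)\equiv_{RK}\cu$ iff $f$ is injective on a member of $\cu$, and RK equivalence is always witnessed by a permutation. The RK minimal ultrafilters are the selective ones.

\begin{theorem}[Dobrinen and Todorcevic \cite{dt}]\label{thm:dt}
If $\cu$ is a P-point and $\cv\le_T\cu$, then some continuous monotone $\phi:\mathcal P(\omega)\to\mathcal P(\omega)$ maps $\cu$ onto a base of $\cv$. In particular, at most $\cc$ ultrafilters are Tukey below $\cu$.
\end{theorem}

The first lemma explains the restriction on minimal elements in Theorem \ref{main}. Its RK version goes back to Blass \cite{blassint}.

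\begin{lemma}\label{lower}
Two P-points Tukey below a P-point $\cu$ have a common RK lower bound.
\end{lemma}
\begin{proof}
Let $\cv$ be either of them, with $\phi$ as in Theorem \ref{thm:dt}. Take $B'\in\cv$ which, for each finite $t$, is almost contained in $\phi(t)$ or in its complement. Take $B\subseteq B'$ in $\cv$ with $B'\setminus B$ infinite, and $A_0\in\cu$ with $\phi(A_0)\subseteq B$. Then $\phi(t)$ is finite for all finite $t\subseteq A_0$.

Choose $0=n_0<n_1<\cdots$ so that $\phi(A_0\cap n_k)\subseteq n_{k+1}$ and $\phi(A)\cap n_k$ depends only on $A\cap n_{k+1}$. One sequence can serve both P-points. Let $h$ have value $k$ on $[n_k,n_{k+1})$. If $A\subseteq A_0$, $l\in\phi(A)$ and $h(l)=k+1$, then $A$ meets $[n_k,n_{k+3})$. So
\[h[\phi(A)]\subseteq\{0\}\cup\bigcup_{|d|\le1}(h[A]+d).\]
As $\cu$ is a filter, there is one $d$ with $(h[A]+d)\cap\omega\in h(\cv)$ for all $A\in\cu$. Thus $h(\cu)\equiv_{RK}h(\cv)\le_{RK}\cv$.
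\end{proof}

Raghavan and Todorcevic \cite{rt} studied Tukey reductions through functions on finite sets. In our situation the size of these sets can be bounded.

\begin{lemma}\label{arity}
Let $\cu$ be a rapid P-point, let $\pi(\cu)$ be selective, and let $\cv\le_T\cu$ be a P-point. Then there are $m\ge1$, a set $P\subseteq\omega^m$ of tuples on each of which $\pi$ is constant, and $F:P\to\omega$, such that $P\cap A^m\ne\emptyset$ for all $A\in\cu$, and each $B\in\cv$ contains $F[P\cap A^m]$ for some $A\in\cu$.
\end{lemma}
\begin{proof}
Take $\phi$ from Theorem \ref{thm:dt}. For finite $t$, let $P_{t,m}$ consist of the $m$-tuples $\bar x$ from a single fibre of $\pi$ with $\phi(t\cup\bar x)\ne\phi(t)$. Put $F_{t,m}(\bar x)=\min(\phi(t\cup\bar x)\setminus\phi(t))$. By continuity, $F_{t,m}(\bar x)\to\infty$ as $\min\bar x\to\infty$. Call $(t,m)$ \emph{live} if $P_{t,m}$ meets $A^m$ for every $A\in\cu$.

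Suppose the lemma fails. Then each live pair has a set $B_{t,m}\in\cv$ containing none of the sets $F_{t,m}[P_{t,m}\cap A^m]$, $A\in\cu$. It does not even almost contain one, since initial segments can be removed from $A$. Let $B\in\cv$ be a pseudo-intersection of the $B_{t,m}$. Take $A_0\in\cu$ with $\phi(A_0)\subseteq B$ on which $\pi$ is finite-to-one. No pair with $t\subseteq A_0$ is live, because $F_{t,m}[P_{t,m}\cap A_0^m]\subseteq B$. Let $A_{t,m}\in\cu$ witness this, and let $A\subseteq A_0$ be a pseudo-intersection in $\cu$ of these witnesses.

Choose a strictly increasing $k$ such that $\{x\in A:\pi(x)\ge k(n)\}\subseteq A_{t,m}$ whenever $m\le n$ and $t\subseteq A\cap\pi^{-1}[0,n]$. By rapidity and selectivity, shrink $A$ within $\cu$ so that $|A\cap\pi^{-1}[0,k(n+1))|\le n$ for all $n$, and $k(i)\le i'$ for all $i<i'$ in $\pi[A]$. Let $i'\in\pi[A]$, say $k(n)\le i'<k(n+1)$. The fibre $s$ of $A$ over $i'$ has at most $n$ points, and the union $t$ of the earlier fibres lies in $\pi^{-1}[0,n]$. So $\phi(t\cup s)=\phi(t)$. Induction and continuity give $\phi(A)=\phi(\emptyset)$. But $\phi(\emptyset)\subseteq\bigcap\cv=\emptyset$, a contradiction.
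\end{proof}

Now we introduce the objects that will index our ultrafilters. Edges will become RK reductions, and the time of an edge is the stage at which its reduction is chosen. A \emph{letter} is a pair $(\xi,k)\in\cc\times\omega$, and $\xi$ is its \emph{time}. The time of a nonempty finite word is the largest time of its letters.

\begin{definition}
Let $j\le\cc$. A \emph{$j$-graph} is a linearly ordered set $D$ with a \emph{label} in $2^j$ at each point and a partial function $v\mapsto vz$ for each letter $z$ of time less than $j$, subject to (G1)--(G3) below. If $vz=w$, then $(v,z)$ is an \emph{edge into} $w$ and $v$ is a \emph{parent} of $w$. The \emph{cone} $[v]$, with \emph{top} $v$, is the set of all points $v\sigma$, where $\sigma$ is a possibly empty word.
\begin{itemize}
\item[(G1)] $v<vz$, and there is no infinite path $v,vz_0,vz_0z_1,\dots$.
\item[(G2)] If $\sigma,\tau$ are nonempty and $v\sigma=v\tau$, then $\sigma$ and $\tau$ have the same time.
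\item[(G3)] The intersection of two cones is a cone or is empty.
\end{itemize}
A finite $X\subseteq D$ is a \emph{core} of $D$ if:
\begin{itemize}
\item[(K1)] $D$ is well-ordered and is \emph{generated} by $X$, that is, $D=\bigcup_{v\in X}[v]$;
\item[(K2)] $X$ is closed under parents, finitely many edges lead into $X$, and exactly one edge leads into each point outside $X$;
\item[(K3)] for each $v\in D$, every convex component of $[v]$ has its least point in $X\cup\{v\}$.
\end{itemize}
A \emph{$j$-structure} is a $j$-graph in which every cone, regarded as a $j$-graph, has a core. For $i\le j$, the \emph{reduct} $D\rest i$ is obtained by restricting labels to $i$ and deleting the edges of time at least $i$.
\end{definition}

Outside a core the graph is a forest, and (K3) controls how that forest is ordered. If $X$ is a core and $y\notin X$, then all paths from $X$ to $y$ leave $X$ at the same point $r(y)$. Let $m(y)$ be the largest point of $X$ that is less than $y$.

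\begin{lemma}\label{cores}
In (1) and (2), let $X$ be a core of $D$.
\begin{enumerate}
\item Every finite superset of $X$ closed under parents is a core, and every finite set lies in such a core. If $v\in X$, then $X\cap[v]$ is a core of $[v]$. If $v\notin X$, then $[v]$ is convex and has core $\{v\}$.
\item If $y\notin X$, then $m(y)\in[r(y)]$. If $y'<y$ are outside $X$ and $m(y')=m(y)$, then $r(y')\ge r(y)$.
\item Reducts of structures are structures.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from the definition, since each point outside $X$ is reached from $X$ by a unique finite path. For (2), by (K3) the interval from $m(y)$ to $y$ lies in $[r(y)]$. Hence $y'\in[r(y)]$, and so $r(y')\in[r(y)]$.

For (3), write $[v]_i$ for cones in the reduct. By (G2), if $u\in[v]$ and $w\in[u]\cap[v]_i$, then $u\in[v]_i$ and $w\in[u]_i$. This gives (G3) for the reduct. It also shows that $[u]_i=[u]\cap[v]_i$ for $u\in[v]_i$. Let $X$ be a core of $[v]$. Within $[v]_i$, the cone $[u]_i$ is convex if $u\notin X$ and has finitely many convex components if $u\in X$. Add the least points of the latter components to $X\cap[v]_i$ and close under parents. The result is a core of $[v]_i$.
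\end{proof}

\begin{definition}
A \emph{$j$-shape} is a $j$-structure that is a cone, taken up to isomorphism. The \emph{shape of a point} is that of its cone. A \emph{tree shape} is a $\cc$-shape whose top alone is a core.
\end{definition}

Isomorphisms between cones are unique. If $v$ has shape $s$ and $y\in s$, then $v(y)$ denotes the point of $[v]$ corresponding to $y$, and $s_y$ denotes its shape. For a shape $s$, we write $s\rest i$ for the shape of its top in the reduct. We also use an extra point $\bot$ with an extra shape $\bot$. We put $v(\bot)=\bot$, $s_\bot=\bot$ and $\bot\rest i=\bot$.

\section{Main lemmas}\label{sec:lemmas}
The Ramsey theorem we need concerns finite objects, so we first show how to pass between structures and finite graphs.

Let $\bB$ be a finite $j$-graph. Suppose that for each $u\in\bB$ we are given a $j$-shape $s^u$, a core $X^u$ of $s^u$, and a bijection $\iota_u$ from the cone of $u$ in $\bB$ to $X^u$ which is an isomorphism for order and edges. The \emph{graft} $\bB^+$ consists of $\bB$ and all pairs $(u,y)$ such that $y\in s^u\setminus X^u$ and $r(y)$ is the top of $s^u$. The labels of $u$ and of these pairs, and the edges into these pairs, are copied from $s^u$. The pairs $(u,y)$ with $u$ fixed and $m(y)=\iota_u(w)$ form a \emph{block}, ordered as in $s^u$. The blocks belonging to $w$ are inserted immediately after $w$, in decreasing order of $u$.

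\begin{lemma}\label{graft}
$\bB^+$ is a $j$-structure and has a core. Let $v\in\bB$, and suppose that for each $u$ in the cone of $v$ in $\bB$, the map $\iota_v\iota_u^{-1}$ extends to an isomorphism of $s^u$ onto the cone of $\iota_v(u)$ in $s^v$. Then $v$ has shape $s^v$ in $\bB^+$.
\end{lemma}
\begin{proof}
Disjoint well-founded trees have been attached to $\bB$, with each new point placed after its parent. So (G1)--(G3) persist. There are finitely many blocks, each well-ordered. The cone of a new point is an interval of a block, and the cone of an old point is a union of blocks and old points. So $\bB$ together with the least points of the blocks, closed under parents, is a core. By Lemma \ref{cores}(1), $\bB^+$ is a structure. Under the last hypothesis, the given isomorphisms combine to a bijection $[v]\to s^v$ preserving labels and edges. It preserves order by Lemma \ref{cores}(2).
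\end{proof}

Let $W$ be a finite set of letters. For a cone or shape $s$, let $s^W$ be the set of points reached from its top by words over $W$. It is finite by K\"onig's lemma. Say that $W$ is \emph{adequate} for $s$ if $s^W$ is a core of $s$ and all edges of $s$ into $s^W$ have letters in $W$. In this case $W$ is adequate for $s_y$ whenever $y\in s^W$.

\begin{definition}
A \emph{$W$-diagram} is a finite $j$-graph $\bB$, using only letters from $W$, with a $j$-shape $s^u$ assigned to each point $u$. We require that $W$ is adequate for $s^u$, and that the cone of $u$ in $\bB$ is isomorphic to $(s^u)^W$ as to order, edges and shapes.
\end{definition}

By Lemma \ref{graft}, each point of a diagram $\bB$ has its assigned shape in $\bB^+$. A \emph{morphism} of structures is an injection $g$ mapping each cone $[v]$ isomorphically onto $[g(v)]$. It need not preserve the order of points that lie in no common cone.

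\begin{lemma}\label{cover}
Let the structure $E$ be generated by a finite set $X$. There is a diagram $\bB$ with $X\subseteq\bB\subseteq E$ such that the identity on $\bB$ extends to a morphism $E\to\bB^+$.
\end{lemma}
\begin{proof}
For $v\in X$ choose a core of $[v]$ containing the tops of all nonempty $[v]\cap[v']$, $v'\in X$. Let $W$ consist of the letters of the edges of $[v]$ into this core, for all $v\in X$. Then $W$ is adequate for each such $[v]$. Put $\bB=\bigcup_{v\in X}[v]^W$.

Let $v,v'\in X$ and $y\in[v]\cap[v']=[w]$. If $y\in[v']^W$, then a path from $v'$ through $w$ to $y$ uses only $W$, so $y\in[v]^W$. Thus $\bB\cap[v]=[v]^W$. It follows that $\bB$ is closed under parents, satisfies (G3), and is a $W$-diagram. If instead $y\notin\bB$, then $y\ne w$, and the unique edges into $y$ in $[v]$ and in $[v']$ both equal the edge into $y$ in $[w]$. So exactly one edge of $E$ leads into each point outside $\bB$. Hence $E$ and $\bB^+$ have the same edges and labels, under the natural identification. Their cones are ordered alike by Lemma \ref{graft}.
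\end{proof}

In the next theorem, a substructure must be closed under the partial functions. An amalgam is \emph{free} if its two sides meet only in the common part, and every tuple in a relation or in the domain of a function lies in one side.

\begin{theorem}[Evans, Hubi\v cka and Ne\v set\v ril \cite{ehn}]\label{thm:ehn}
Let $\mathcal K$ be a class of finite structures, in a language of relations and partial functions, that is closed under isomorphism, substructures and free amalgamation. Let $C$ and $A$ be members of $\mathcal K$ equipped with arbitrary linear orders, and let $k<\omega$. Then there is a linearly ordered member $B$ of $\mathcal K$ such that each $k$-colouring of the copies of $C$ in $B$ is constant on those lying in some copy of $A$.
\end{theorem}

If two points $u,u'$ of a diagram lie in a common cone, then by (G3) they lie in a smallest one. Denote its top by $u\vee u'$. A subset is \emph{closed} if it is closed under the letters and under the partial function $\vee$. Cones are closed, and a closed set meets any cone in a cone or not at all. The \emph{type} of a pair $(u,u')$ is the isomorphism type of the least closed set containing it, with its order, edges and shapes, and with $u,u'$ named.

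Suppose two $W$-diagrams are glued along a common closed set $C$, and the union is given any linear order extending both orders. For $u,u'$ on opposite sides,
\[[u]\cap[u']=([u]\cap C)\cap([u']\cap C),\]
so the union is a $W$-diagram. Every cone lies in one side. Hence both sides are closed in the union, and points outside $C$ on opposite sides have no join. So gluing is free amalgamation.

\begin{lemma}\label{ramsey}
For every $W$-diagram $\bA$ and $k<\omega$ there is a $W$-diagram $\bB$ such that for each $\chi:\bB^2\to k$ there is a closed copy of $\bA$ in $\bB$ on which $\chi(u,u')$ depends only on the type of $(u,u')$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be defined like the class of $W$-diagrams using the shapes of $\bA$, but without any order. Its language has a predicate for each of these shapes, the letters of $W$, and $\vee$. By the preceding remarks, Theorem \ref{thm:ehn} applies. Apply it successively to each closed $C\subseteq\bA$, colouring a copy of $C$ by the restriction of $\chi$ to it. Let $\bB$ be the union of all copies of $\bA$ in the resulting object. Each cone of $\bB$ lies in a copy of $\bA$ and so is correctly ordered. Thus $\bB$ is a diagram.
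\end{proof}

We can now describe the approximations used in the construction. A \emph{placement} of a finite subset $X$ of a structure is an injection $a:X\cup\{\bot\}\to\omega$ whose largest value is $a(\bot)$. The reader may think of $a(v)$ as a typical point for the ultrafilter indexed by the shape of $v$.

\begin{definition}
A \emph{condition} is one of the following requirements on placements. Here $s$ is an $i$-shape or $\bot$, and $y$ is a point of $s$ or $\bot$. The variables $v,v',v_l$ range over the points of $X\cup\{\bot\}$ having shape $s$ in the reduct to $i$, while $u,w$ range over all of $X\cup\{\bot\}$.
\begin{itemize}
\item $\Mem(s,A)$: $a(v)\in A$.
\item $\Det(s,f,y)$: if $v(y)=v'(y)$, then $f(a(v))=f(a(v'))$.
\item $\Inj(s,f,y)$: if $f(a(v))=f(a(v'))$, then $v(y)=v'(y)$.
\item $\Av(s,P)$, for $P\subseteq\omega^m$: $(a(v_1),\dots,a(v_m))\notin P$.
\item $\Edge(z,G)$: if $uz=w$, then $G(a(u))=a(w)$.
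\item $\Base(\pi)$: $\pi(a(u))=a(\bot)$.
\item $\Sep(f)$: if $u\ne w$, then $f(a(u))\ne a(w)$.
\end{itemize}
A set $\Gamma$ of conditions has \emph{level} $j$ if it mentions only $i$-shapes with $i\le j$ and letters of time less than $j$. A \emph{task} for $\Gamma$ consists of a $j$-structure $D$, a finite $X\subseteq D$, a finite $\Theta\subseteq\Gamma$ and $n<\omega$. A \emph{solution} is a placement of $X$ satisfying $\Theta$ with all values at least $n$. We call $\Gamma$ \emph{consistent} if every task has a solution.
\end{definition}

\begin{remark}\label{tasks}
The following facts will be used repeatedly.
\begin{enumerate}
\item Consistency does not depend on $j$, because the $j$-structures are exactly the reducts of $\cc$-structures. Unions of chains of consistent sets are consistent.
\item Conditions depend only on the part of $D$ generated by $X$, and solutions pull back along morphisms. By Lemma \ref{cover} it suffices to solve tasks \emph{on diagrams}, that is, with $X=\bA$ and $D=\bA^+$. A solution on a diagram restricts to a solution on any closed subset.
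\item If every task has a solution satisfying one of finitely many given conditions, then one of these can be added consistently. Otherwise, choose a bad task for each of them and form the disjoint union of these tasks.
\end{enumerate}
\end{remark}

For the rest of this section, $\Gamma$ is consistent of level $j$, and $s$ is a $j$-shape or $\bot$. The next lemma will make our filters maximal and pairwise non-isomorphic.

\begin{lemma}\label{decide}
For $A\subseteq\omega$, one of $\Mem(s,A)$ and $\Mem(s,\omega\setminus A)$ can be added to $\Gamma$ consistently. For injective $f$, so can $\Sep(f)$.
\end{lemma}
\begin{proof}
Given a task on $\bA$, solve it on the diagram $\bB$ of Lemma \ref{ramsey}, and colour $(u,u)$ according to whether $a(u)\in A$. The type of $(u,u)$ is determined by the shape of $u$. So we get a solution on $\bA$ satisfying one of the two conditions, and Remark \ref{tasks}(3) applies.

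For $\Sep(f)$, take a task on $\bA_0$. Form $\bA$ by gluing on a new copy of $\bA_0$ along each cone of $\bA_0$, and one along $\emptyset$. By Lemma \ref{ramsey} there is a solution on $\bA$ for which the truth of $f(a(u))=a(w)$, $f(a(u))=a(\bot)$ and $f(a(\bot))=a(u)$ depends only on the type of $(u,w)$. Suppose $f(a(u))=a(w)$ for distinct $u,w\in\bA_0\cup\{\bot\}$. One of the two is a point of $\bA_0$ outside the cone of the other, where the cone of $\bot$ is taken to be empty. The equation stays true when that point is replaced by its copy over this cone. This is impossible, as $a$ and $f$ are injective.
\end{proof}

The following lemma is the central one. It makes a given function equivalent to one of the intended reductions. The use of small shifts is modelled on the canonical Ramsey theorem of Erd\H os and Rado \cite{er}.

\begin{lemma}\label{canon}
For each $f\in\omega^\omega$ there is $y$ such that $\Gamma\cup\{\Det(s,f,y),\Inj(s,f,y)\}$ is consistent.
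\end{lemma}
\begin{proof}
For $s=\bot$ take $y=\bot$. Otherwise, say that $y'$ is \emph{deeper} than $y\in s$ if $y'\in[y]\setminus\{y\}$ or $y'=\bot$. When $y$ is the top of $s$, the condition $\Det(s,f,y)$ always holds. So by (G1) we can choose $y$ such that $\Gamma'=\Gamma\cup\{\Det(s,f,y)\}$ is consistent and no deeper $y'$ has this property. If $y=\bot$, then $\Inj(s,f,y)$ always holds. So assume $y\in s$, and put $t=s_y$.

Suppose that all solutions of some task $T_0$ for $\Gamma'$ violate $\Inj(s,f,y)$. Consider points $v,v'$ of shape $s$ in $T_0$ with $v(y)\ne v'(y)$. By (G1), no cone is isomorphic to a proper subcone of itself. So $[v(y)]\cap[v'(y)]=[v(y')]$ for some $y'$ deeper than $y$, where $[\bot]=\emptyset$. Let $Y$ be the finite set of these $y'$. We show that every task $T$ for $\Gamma'$ has a solution satisfying $\Det(s,f,y')$ for some $y'\in Y$. By Remark \ref{tasks}(3), this contradicts the choice of $y$.

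Combine $T$ and $T_0$ into a task on a $W$-diagram $\bA_0$ which includes the condition $\Det(s,f,y)$. We may assume $\{y\}\cup Y\subseteq s^W\cup\{\bot\}$. From now on cones are taken in diagrams. A pair $(u,u^*)$ of points of shape $t$ is a \emph{$y'$-shift} if:
\begin{itemize}
\item $u(y')=u^*(y')$ and $[u]\cap[u^*]=[u(y')]$;
\item $[u]\cup[u^*]$ is closed;
\item in this union, each point of $[u^*]\setminus[u]$ immediately follows its counterpart in $[u]$.
\end{itemize}
All $y'$-shifts have the same type. We enlarge $\bA_0$ to a diagram $\bA$ in two steps.

First, for each $u'\in\bA_0$, glue on a copy of $\bA_0$ along $[u']$, placing each new point just after its original. Suppose $u\in\bA_0$ has shape $t$, $y'\in Y$ and $[u]\cap[u']=[u(y')]$. If $u^*$ is the copy of $u$, then $(u^*,u')$ has the same type as $(u,u')$, and $(u,u^*)$ is a $y'$-shift.

Second, let $y'\in Y$, and let $u_1,u_2\in\bA_0$ have shape $t$ and $u_1(y')=u_2(y')$. We connect both to a common point by chains of $y'$-shifts. Regard the current diagram as a set of reals. The maps $p_l(x)=u_l(x)$, for $l=1,2$, are increasing on $t^W$ and agree on $[y']$. Let $p$ agree with them on $[y']$ and equal $\max(p_1,p_2)+\varepsilon$ elsewhere, with $\varepsilon>0$ small enough that $p$ is increasing. Divide the line segments from $p_1$ to $p$ and from $p_2$ to $p$ into $N$ equal steps. For each intermediate map, and for $p$, glue on a new copy of $t^W$ along $[u_1(y')]$ at the positions given by that map, breaking ties arbitrarily. At each step all positions outside $[y']$ increase. So for large $N$, consecutive copies form $y'$-shifts. Do this for all such $y',u_1,u_2$.

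Take $\bB$ from Lemma \ref{ramsey}, and let $a$ solve the task on $\bB$. Put $u\sim u'$ if there are $v,v'\in\bB$ of shape $s$ with $v(y)=u$, $v'(y)=u'$ and $f(a(v))=f(a(v'))$. By $\Det(s,f,y)$, the value $f(a(v))$ depends only on $v(y)$, so $\sim$ is symmetric and transitive. Identify $\bA$ with a copy on which $\sim$ depends only on types.

The restriction of $a$ solves $T_0$. So there are $u\sim u'$ in $\bA_0$ with $[u]\cap[u']=[u(y')]$ for some $y'\in Y$. By the first step $u^*\sim u'$, and so $u\sim u^*$. Therefore $\sim$ holds for every $y'$-shift in $\bA$. By the second step, $\Det(s,f,y')$ holds on $\bA_0$, as required.
\end{proof}

\section{Building the ultrafilters}
Assume $\covM=\cc=2^{<\cc}$ throughout this section. Then $\cc$ is regular, and there are at most $\cc$ many $j$-shapes for each $j<\cc$.

Call $\Gamma$ \emph{small} if it mentions fewer than $\cc$ sets, relations and functions on $\omega$. The number of shapes it mentions is not restricted. The conditions $\Det$, $\Inj$, $\Sep$ and $\Av$ speak only about finite placements, and the next lemma turns them into statements about sets in the ultrafilters.

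\begin{lemma}\label{generic}
Let $\Gamma$ be small and consistent, and let $s$ be an $i$-shape or $\bot$. Each of the following can be added consistently.
\begin{enumerate}
\item $\Base(\pi)$ for some $\pi$; or, given $z$, $\Edge(z,G)$ for some $G$.
\item Either one of $\Mem(\bot,A)$ and $\Mem(\bot,\omega\setminus A)$, for some single set $A$.
\item Given an increasing $h$, the condition $\Mem(s,A)$ for some $A$ whose enumeration dominates $h$.
\item If $f$ is injective and $\Sep(f)\in\Gamma$: for some $A$, the condition $\Mem(s,f^{-1}A)$ together with $\Mem(s',\omega\setminus A)$ for all $s'\ne s$ among the $i$-shapes and $\bot$.
\item If $\Av(s,P),\Base(\pi)\in\Gamma$: the condition $\Mem(s,A)$ for some $A$ such that no tuple from a single fibre of $\pi\rest A$ lies in $P$.
\item Suppose $\Gamma$ contains $\Base(\pi)$, $\Det(s,f,y)$, $\Inj(s,f,y)$, all $\Mem(s,\{x:f(x)\ne n\})$, and $\Edge(z,G_z)$ for all $z$ of time less than $i$. Let $g$ be the composition of the $G_z$ along a path from the top of $s$ to $y$, or $g=\pi$ if $y=\bot$. Then for some $H,K$ we can add
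\[\Mem\bigl(s,\{x:f(x)=H(g(x))\text{ and }g(x)=K(f(x))\}\bigr).\]
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we choose a point of a Polish space: a function, a pair of functions, or a set. Once the points of $X$ are numbered, a task for the enlarged set of conditions becomes an arithmetical statement about this point and finitely many old parameters. There are fewer than $\cc$ such statements. By $\covM=\cc$, it suffices to show that each holds on a dense open set. So suppose the new object has been specified below $n$. We take a solution $a$ of the old conditions of the task, and of the relevant hypotheses, with sufficiently large values. Then we extend the specification finitely so that $a$ satisfies the new conditions.

For (1), prescribe the required values, which is possible as $a$ is injective. For (2), put $a(\bot)$ into $A$ or out of $A$; we meet the dense sets for both alternatives. For (4), the numbers $f(a(v))$ with $v$ of shape $s$ are large, and they differ from the numbers $a(w)$ with $w$ of other shapes. Put the former into $A$ and the latter out of $A$.

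For (3) and (5) we choose an auxiliary set $C$. Extend it so that its points in $[n,a(\bot)]$ are exactly the $a(v)$ with $v$ of shape $s$. In (3), let $A=\{x\in C:h(|C\cap x|)\le x\}$, and use values above $h(n+|X|+1)$. In (5), let $A$ be the set of $x\in C$ such that $x\le\pi(x)$ and no tuple from
\[\{x'\in C:x'\le\pi(x)\text{ and }\pi(x')=\pi(x)\}\]
lies in $P$. Here take $a(\bot)>\pi(x)$ for all $x<n$.

For (6), first add to $X$ the points on the chosen path from each $v$ of shape $s$, so that $g(a(v))=a(v(y))$. We may also require $f(a(v))\ge n$. By $\Det$ and $\Inj$, the pairs $(a(v(y)),f(a(v)))$ form a finite bijection between sets of numbers at least $n$. Extend $H$ by this bijection and $K$ by its inverse.
\end{proof}

\begin{theorem}\label{family}
There are rapid P-points $\cu_t$, where $t$ is a $\cc$-shape or $\bot$, such that:
\begin{enumerate}
\item $\cu_\bot$ is selective, and the $\cu_t$ are pairwise RK inequivalent;
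\item for each $\cc$-shape $t$, the ultrafilters RK below $\cu_t$ are, up to RK equivalence, exactly the $\cu_{t_y}$ with $y\in t\cup\{\bot\}$;
\item if $t$ is a tree shape or $\bot$, then every P-point Tukey below $\cu_t$ is RK below $\cu_t$.
\end{enumerate}
Moreover, there are $2^{\cc}$ such families whose members $\cu_\bot$ are pairwise RK inequivalent.
\end{theorem}
\begin{proof}
List as $(A_j,f_j,P_j)$, $j<\cc$, all triples consisting of a set, a unary function and a finitary relation on $\omega$. Let each triple occur stationarily often. Also list in type $\cc$ all pairs $(i,s)$, where $i<\cc$ and $s$ is an $i$-shape or $\bot$, each occurring cofinally often.

We build an increasing continuous sequence of small consistent sets $\Gamma_j$ of level $j$. Start with $\Gamma_0=\{\Base(\pi)\}$, given by Lemma \ref{generic}(1). Stage $j$ has three steps.
\begin{itemize}
\item[(a)] Run through all $j$-shapes $s$ and $s=\bot$. By Lemma \ref{decide}, decide $A_j$ and each $f_j^{-1}\{n\}$ for $s$. By Lemma \ref{canon}, add $\Det(s,f_j,y)$ and $\Inj(s,f_j,y)$ for some $y$. Add $\Av(s,P_j)$ if this is consistent. Finally, add $\Sep(f_j)$ if $f_j$ is injective.
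\item[(b)] Let $(i,s)$ be the $j$th pair. If $i\le j$, apply to $s$, $f=h=f_i$ and $P=P_i$ each of Lemma \ref{generic}(3)--(6) whose hypotheses hold.
\item[(c)] Add one of the two conditions in Lemma \ref{generic}(2). Add a condition $\Edge(z,G_z)$ for each letter $z$ of time $j$.
\end{itemize}
Each stage mentions only countably many new sets, relations and functions, so smallness is preserved. Put $\Gamma=\bigcup_{j<\cc}\Gamma_j$.

Let $\cu_t$ be generated by the sets $A$ such that $\Mem(t\rest j,A)\in\Gamma$ for some $j<\cc$. By consistency its members are infinite, and by (a) it is an ultrafilter. It is rapid by Lemma \ref{generic}(3).

Let $g$ be the composition of the $G_z$ along a path from the top of $t$ to $y$, or let $g=\pi$ if $y=\bot$. Solving tasks on this path shows that for all $A\in\cu_t$ and $A'\in\cu_{t_y}$, some $x\in A$ satisfies $g(x)\in A'$ and $x\le\pi(x)=\pi(g(x))$. Therefore
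\begin{equation}\label{eq}
g(\cu_t)=\cu_{t_y}\quad\text{and}\quad\{x:x\le\pi(g(x))\}\in\cu_t.
\end{equation}

Suppose $f=f_j$ is constant on no member of $\cu_t$. Then Lemma \ref{generic}(6) was applied to $(j,t\rest j)$. So on a member of $\cu_t$, the function $f$ and one of the above maps $g$ are functions of each other. By \eqref{eq}, $f(\cu_t)\equiv_{RK}\cu_{t_y}$ and $f$ is finite-to-one on a member of $\cu_t$. This proves (2) and shows that $\cu_t$ is a P-point. For $t=\bot$ it shows that $\cu_\bot$ is RK minimal.

Let $t\ne t'$. Since isomorphisms of cones are unique, $t\rest j\ne t'\rest j$ for all large $j$. Given a permutation $f$, take such a $j$ with $f_j=f$. Lemma \ref{generic}(4), applied to $(j,t\rest j)$, gave $A\in f(\cu_t)\setminus\cu_{t'}$. This completes (1).

We turn to (3), which is the reason for admitting shapes other than trees. Let $t$ be a tree shape and let $\cv\le_T\cu_t$ be a P-point. We will find a shape $t^*$ with $\cv\le_{RK}\cu_{t^*}$, and use its labels to exclude the points that do not come from $t$. By (1), at most one $\cc$-shape $s$ has $\cu_s\equiv_{RK}\cv$. Let $\lambda$ be the label of its top, or any label if there is no such $s$.

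Take $m,P,F$ from Lemma \ref{arity}. Since $\cc$ is regular, club many $j<\cc$ satisfy
\begin{equation}\label{club}
\text{if }y,y'\in t\rest j\text{ and }t_y\rest j=t_{y'}\rest j,\text{ then }t_y=t_{y'}.
\end{equation}
Fix such a $j$ with $P_j=P$. The condition $\Av(t\rest j,P)$ was not added at stage $j$, for then Lemma \ref{generic}(5) would have given $A\in\cu_t$ with $P\cap A^m=\emptyset$. So there is a task $T$, on a $W$-diagram $\bB$ of $j$-shapes, each of whose solutions sends some tuple of points of shape $t\rest j$ into $P$. Let $Z$ be the union of the cones in $\bB$ of the points of shape $t\rest j$.

We graft $\cc$-shapes onto $\bB$. A point $u\in Z$ has $j$-shape $t_y\rest j$ for some $y\in t\rest j$. Assign to it $t_y$, which is well defined by \eqref{club}. Use the core $(t_y)^W$; this is a core because $t_y$ is a tree shape. To $u\notin Z$ assign its old shape and core, with all labels extended to length $\cc$ so as to differ from $\lambda$. Let $D$ be the resulting graft. By Lemma \ref{graft}, the points of $Z$ have their assigned shapes in $D$. So each point of $D$ has a shape of the form $t_y$ or a label other than $\lambda$. Moreover, the part of $D\rest j$ generated by $\bB$ is the original $\bB^+$.

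Enumerate $\bB$ as $\{v_k:k<n\}$. Add to $D$ a new least point $x$, with label other than $\lambda$, and an edge with letter $(j,k)$ from $x$ to each $v_k$. A path from $x$ consists of a letter of time $j$, a word over $W$, and a final word determined by its endpoint. So (G2) holds. A core of $D$ containing $\bB$, together with $x$, is a core. Thus we have a $\cc$-shape $t^*$.

For every $A\in\cu_{t^*}$, consistency gives a placement of $\bB\cup\{x\}$ which solves $T$ on $\bB$ and satisfies $a(x)\in A$ and $G_{(j,k)}(a(x))=a(v_k)$ for all $k<n$. There are only finitely many $m$-tuples from $\bB$. Hence there are $v_{k_1},\dots,v_{k_m}$, of shape $t$ in $t^*$, such that
\[\bar G=(G_{(j,k_1)},\dots,G_{(j,k_m)})\]
maps a member of $\cu_{t^*}$ into $P$. By \eqref{eq}, $\bar G^{-1}(P\cap A^m)\in\cu_{t^*}$ for all $A\in\cu_t$. By the choice of $F$, we get $\cv=(F\circ\bar G)(\cu_{t^*})$. So by (2), $\cv\equiv_{RK}\cu_{t^*_w}$ for some $w\in t^*\cup\{\bot\}$. If $w\ne\bot$, then $w$ has label $\lambda$, so its shape is some $t_y$. In both cases $\cv\le_{RK}\cu_t$.

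For $t=\bot$, apply this to two one-point shapes with different labels, and use (1) and (2).

Finally, run the construction along every branch of $2^{<\cc}$, using the $j$th bit for the choice in (c). This gives $2^{\cc}$ distinct ultrafilters $\cu_\bot$, and each RK class contains at most $\cc$ of them.
\end{proof}

\section{Initial segments}
It remains to read off a given order from the family of Theorem \ref{family}.

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (4) implies (1) and (2). Each of (1) and (2) implies (3), by Theorem \ref{thm:dt}, Lemma \ref{lower} and the fact that there are only $2^{\cc}$ ultrafilters.

Assume (3), and suppose first that $Q$ has a least element $0$. Give the elements of $Q$ distinct labels in $2^{\cc}$. For each $q$, assign distinct letters to the elements $p$ with $0<p<q$. For $q\ne0$, let $t^q$ be the tree of finite strictly decreasing sequences in $Q\setminus\{0\}$ that start with $q$. A sequence gets the label of its last term, and its one-step extensions are reached by the letters assigned at that term. Order $t^q$ lexicographically by the corresponding words, using a well-order of the letters and putting each word before its extensions.

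Since $Q$ is well-founded, $t^q$ has no infinite branch, and this order is a well-order in which all cones are convex. So $t^q$ is a tree shape. The shapes of its points are exactly the $t^p$ with $0<p\le q$, and different $p$ give different shapes. By Theorem \ref{family}, the ultrafilters $\cu_0=\cu_\bot$ and $\cu_q=\cu_{t^q}$ satisfy (4).

In general, $Q$ is a disjoint union of at most $2^{\cc}$ mutually incomparable parts, each with a least element. Use families with pairwise inequivalent $\cu_\bot$ for the different parts. Up to RK equivalence, the only selective ultrafilter Tukey below $\cu_q$ is the $\cu_\bot$ of its own family. So ultrafilters from different parts are Tukey incomparable.
\end{proof}

Infinite descending sequences impose further restrictions, even on countable orders.

\begin{proposition}[ZFC]\label{counter}
Let $Q$ consist of a chain $0<\cdots<q_1<q_0<1$ and an element $p$ with $0<p<1$ that is incomparable with every $q_n$. Then $Q$ is not isomorphic to an RK initial segment of the P-points.
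\end{proposition}
\begin{proof}
Suppose it is. Let $\cu$, $f(\cu)$ and $g_n(\cu)$ represent $1$, $p$ and $q_n$, with $g_{n+1}$ a function of $g_n$. The image of $\cu$ under $(f,g_n)$ lies above $p$ and $q_n$, so it is equivalent to $\cu$. Hence there is $A\in\cu$ on which $f$ and all $g_n$ are finite-to-one, and such that each $(f,g_n)$ is injective on a cofinite part of $A$.

Choose an interval partition, with index function $h$, such that for $f$ and for each $g_n$, all but finitely many fibres in $A$ lie within two consecutive intervals. Shrink $A$ to the even or to the odd intervals. Then on cofinite parts of $A$, the map $h$ is a function of $f$ and a function of each $g_n$. Let $l(k)\to\infty$ so slowly that $(f,g_{l(k)})$ is injective on $A\cap h^{-1}\{k\}$ for all large $k$. Put
\[g(x)=\bigl(h(x),g_{l(h(x))}(x)\bigr).\]
For each $n$, the map $g$ is a function of $g_n$ on a cofinite part of $A$. So both $g(\cu)$ and its image $h(\cu)$ represent $0$. Hence on a member of $\cu$, the map $g$ is a function of $h$, and so of $f$. But $(f,g)$ is injective on a cofinite part of $A$. Thus $f(\cu)\equiv_{RK}\cu$, a contradiction.
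\end{proof}

\section{A long chain without cardinal arithmetic}
In this section we assume only $\covM=\cc$ and prove Theorem \ref{second}. Step (b) above treated shapes one at a time, and this is why we had to count them. For a tree the reductions may commute, and one generic function can serve all nodes. We view ultrafilters as types in models of arithmetic, as in \cite{blassint,rosen}.

Let $T$ be a tree as in Theorem \ref{second}, with root $o$. For each $t\in T$ choose
\[e_t:2^\omega\to\{s:s\le t\}\cup\{*\}\]
taking every value $s\le t$, in such a way that the sets $e_t^{-1}\{*\}$ are pairwise distinct. Take variables $x_t$ $(t\in T)$, and let $x_*$ denote the constant $0$. A term or formula is \emph{at $t$} if its free variables are among the $x_s$, $s\le t$. Let $I$ be the set of all inequalities
\[x_t\ne f(x_{s_1},\dots,x_{s_k})\qquad(k\ge0,\ s_1,\dots,s_k<t,\ f:\omega^k\to\omega).\]

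A \emph{language} is a set $L$ of finitary functions on $\omega$ containing $+$, $\cdot$ and all functions definable in $(\omega,L)$. Consider the $L$-formulas that are at some node. A set $\Sigma$ of them is \emph{$L$-good} if it contains each such formula or its negation, and $\Sigma\cup I$ is finitely satisfiable in $\omega$. An $L$-term $\tau$ at $t$ is \emph{new at $t$} if $\Sigma$ contains $\tau\ne\tau'$ for every $L$-term $\tau'$ in the variables $x_s$, $s<t$. For example, $x_t$ is new at $t$.

\begin{lemma}\label{tree}
Let $|L|<\cc$ and let $\Sigma$ be $L$-good. There is $G:2^{<\omega}\to\omega$ such that $\Sigma\cup I$ is finitely satisfiable together with all equations
\[G(z\rest\tau)=x_{e_t(z)}\qquad(t\in T,\ \tau\text{ new at }t,\ z\in L\cap2^\omega).\]
\end{lemma}
\begin{proof}
Fix $r<\omega$ and a finite set $\Theta$ of members of $\Sigma$ and of these equations. Fix a finite $R\subseteq T$ containing $o$ and all nodes involved. We show that for a dense open set of $G$, the set $\Theta$ is satisfiable together with any $r$ members of $I$ with variables in $R$. This suffices, since up to renaming variables there are fewer than $\cc$ triples $(r,\Theta,R)$.

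Let $G$ be given on $2^{<k}$, where $k$ is so large that the reals $z$ in the equations of $\Theta$ differ below $k$. Let $N_t$ consist of $x_t$ and the terms $\tau$ in the equations of $\Theta$ belonging to $t$. Put $K=k+(r+1)^{|R|}\sum_{t\in R}|N_t|$. Define formulas $\psi_t$ and $\chi_t$, starting from the leaves of $R$. The formula $\psi_t$ is the conjunction of the members of $\Theta\cap\Sigma$ at $t$ and of the $\chi_u$ for the immediate successors $u$ of $t$ in $R$. The formula $\chi_t$ is
\[\forall y_1\dots y_K\ \exists x_t\ \Bigl(\psi_t\wedge\bigwedge_{\tau\in N_t}\tau\notin\{y_1,\dots,y_K\}\Bigr).\]
These formulas belong to $\Sigma$, by induction. Indeed, if $\chi_t$ failed in a realization of $\Sigma$, the least counterexample $\bar y$ would be given by $L$-terms in the variables $x_s$, $s<t$. The value of $x_t$ itself would refute it, because the terms in $N_t$ are new at $t$. In particular, the sentence $\chi_o$ is true in $\omega$.

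Starting from the root, build finite sets $S_t$ of assignments in $\omega$ to $\{x_s:s\in R,\ s\le t\}$ that satisfy $\psi_t$. Give each assignment at the predecessor of $t$ in $R$ (the empty assignment if $t=o$) exactly $r+1$ extensions in $S_t$. Choose these one at a time, using $\chi_t$, so that the values of the terms in $N_t$ are at least $k$ and differ from all term values obtained at earlier choices. Each value $n$ then comes from a single node $t$ and a single assignment in $S_t$. So we can define $G(z\rest n)$ as the equations in $\Theta$ demand for that assignment, without conflict.

Any assignment on $R$ whose restrictions lie in the sets $S_t$ now satisfies $\Theta$. At each node there are $r+1$ choices for $x_t$, so any $r$ members of $I$ can be satisfied as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The formulas $x_t\le x_o$ are finitely satisfiable together with $I$. Starting from them, use compactness and Lemma \ref{tree} to build increasing languages $L_j$ and increasing $L_j$-good sets $\Sigma_j$, for $j<\cc$, with $|L_j|\le|j|+\aleph_0$. Arrange that every finitary function lies in some $L_j$, and that $\Sigma_{j+1}$ contains the equations of the lemma for $L_j$, $\Sigma_j$ and a function $G_j$. Let $\langle a_t:t\in T\rangle$ realize $\bigcup_j\Sigma_j$ in an elementary extension of $\omega$ with all its functions. It also realizes $I$. Put $\cu_t=\{A:a_t\in{}^*\!A\}$.

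Let $b=f(a_t)$ be nonstandard. Its \emph{node} is the least $s\le t$ such that $b$ is the value of a term at $s$. That term is new at $s$ at all large stages. So for each $z$ and all large $j$,
\begin{equation}\label{decode}
G_j(z\rest b)=a_{e_s(z)},\qquad\text{where }a_*=0.
\end{equation}
The node of $a_t$ is $t$, so $a_{s'}$ is a function of $a_t$ whenever $s'\le t$. It follows that $b$ and $a_s$ are functions of each other. Hence the ultrafilters RK below $\cu_t$ are, up to equivalence, exactly the $\cu_s$ with $s\le t$. Also $a_t\le a_o=g(b)$ for some $g$, so $f$ is finite-to-one on $\{x:x\le g(f(x))\}\in\cu_t$. Thus $\cu_t$ is a P-point.

If $f(\cu_t)=\cu_{t'}$, then $b$ and $a_{t'}$ have the same type. By \eqref{decode}, $e_s(z)=*$ iff $e_{t'}(z)=*$, for every $z$. So $t'=s\le t$. Therefore $t\mapsto\cu_t$ induces an isomorphism of $T$ onto an RK initial segment of the P-points.

Finally, take $T=(\cc^+)^{<\cc^+}$, which has size $2^{\cc}$. By Theorem \ref{thm:dt}, each node $t$ has an immediate successor $u$ with $\cu_u\not\le_T\cu_t$. Build a branch of length $\cc^+$ by choosing such a successor at each step and taking unions at limits. The ultrafilters along this branch form an RK initial segment of type $\cc^+$ and are strictly increasing under $\le_T$.
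\end{proof}

\begin{thebibliography}{99}
\bibitem{bt} J. E. Baumgartner and A. D. Taylor, \emph{Partition theorems and ultrafilters}, Trans. Amer. Math. Soc. 241 (1978), 283--309.
\bibitem{blassint} A. Blass, \emph{The intersection of nonstandard models of arithmetic}, J. Symbolic Logic 37 (1972), 103--106.
\bibitem{blass} A. Blass, \emph{The Rudin-Keisler ordering of P-points}, Trans. Amer. Math. Soc. 179 (1973), 145--166.
\bibitem{blassinit} A. Blass, \emph{Some initial segments of the Rudin-Keisler ordering}, J. Symbolic Logic 46 (1981), 147--157.
\bibitem{canjar} R. M. Canjar, \emph{On the generic existence of special ultrafilters}, Proc. Amer. Math. Soc. 110 (1990), 233--241.
\bibitem{dmt} N. Dobrinen, J. G. Mijares and T. Trujillo, \emph{Topological Ramsey spaces from Fra\"iss\'e classes, Ramsey-classification theorems, and initial structures in the Tukey types of p-points}, Arch. Math. Logic 56 (2017), 733--782.
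\bibitem{dt} N. Dobrinen and S. Todorcevic, \emph{Tukey types of ultrafilters}, Illinois J. Math. 55 (2011), 907--951.
\bibitem{dt2} N. Dobrinen and S. Todorcevic, \emph{A new class of Ramsey-classification theorems and their applications in the Tukey theory of ultrafilters, Part 2}, Trans. Amer. Math. Soc. 367 (2015), 4627--4659.
\bibitem{er} P. Erd\H os and R. Rado, \emph{A combinatorial theorem}, J. London Math. Soc. 25 (1950), 249--255.
\bibitem{ehn} D. M. Evans, J. Hubi\v cka and J. Ne\v set\v ril, \emph{Ramsey properties and extending partial automorphisms for classes of finite structures}, Fund. Math. 253 (2021), 121--153.
\bibitem{kunen} K. Kunen, \emph{Some points in $\beta N$}, Math. Proc. Cambridge Philos. Soc. 80 (1976), 385--398.
\bibitem{long} B. Kuzeljevic and D. Raghavan, \emph{A long chain of P-points}, J. Math. Log. 18 (2018); arXiv:1607.07188.
\bibitem{survey} B. Kuzeljevic and D. Raghavan, \emph{Order structure of P-point ultrafilters and their relatives}, arXiv:2404.03238.
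\bibitem{laflamme} C. Laflamme, \emph{Forcing with filters and complete combinatorics}, Ann. Pure Appl. Logic 42 (1989), 125--163.
\bibitem{miller} A. W. Miller, \emph{There are no Q-points in Laver's model for the Borel conjecture}, Proc. Amer. Math. Soc. 78 (1980), 103--106.
\bibitem{rs} D. Raghavan and S. Shelah, \emph{On embedding certain partial orders into the P-points under Rudin-Keisler and Tukey reducibility}, Trans. Amer. Math. Soc. 369 (2017), 4433--4455.
\bibitem{rt} D. Raghavan and S. Todorcevic, \emph{Cofinal types of ultrafilters}, Ann. Pure Appl. Logic 163 (2012), 185--199.
\bibitem{rv} D. Raghavan and J. L. Verner, \emph{Chains of P-points}, Canad. Math. Bull. 62 (2019); arXiv:1801.02410.
\bibitem{rosen} N. I. Rosen, \emph{P-points with countably many constellations}, Trans. Amer. Math. Soc. 290 (1985), 585--596.
\bibitem{star} A. Starosolski, \emph{The Rudin-Keisler ordering of P-points under $\mathfrak b=\mathfrak c$}, J. Symbolic Logic 86 (2021); arXiv:1803.03862.
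\end{thebibliography}
\end{document}
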